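# An elementary proof of the Goff–Mason–Ng equivalences of twisted quantum doubles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goff, Mason and Ng constructed a family of braided equivalences between twisted quantum doubles. They used it to decide when a twisted double of an extra-special 2-group is gauge equivalent to one of an elementary abelian 2-group. We prove both results in full from the defining formulas of the double and textbook group cohomology. The proof uses no Morita theory, Drinfeld centres, Frobenius–Schur indicators or Steenrod operations.

## 1. Results and previous work

Groups are finite, vector spaces are complex and finite-dimensional, and cocycles are normalized. We write $H^n(\Gamma)=H^n(\Gamma,\mathbb C^\times)$. The braided category of modules over the twisted double $D^\omega(\Gamma)$ of [DPR] is denoted $\mathcal M(\Gamma,\omega)$.

Let a group $K$ act on an abelian group $A$ on the right, $a\mapsto a^x$. It acts on the character group $\hat A$ by $({}^x\chi)(a)=\chi(a^x)$. Given $\epsilon\in Z^2(K,\hat A)$, form two groups:

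- $G=\{\chi s(x):\chi\in\hat A,\ x\in K\}$, where $s(x)\chi s(x)^{-1}={}^x\chi$ and $s(x)s(y)=\epsilon(x,y)s(xy)$;
- the semidirect product $E=\{xa:x\in K,\ a\in A\}$, where $x^{-1}ax=a^x$.

For $\sigma\in\operatorname{Aut}_K(A)$, the cocycle identity for $\epsilon$ says that
$$\omega_\sigma(x_1a_1,x_2a_2,x_3a_3)=\epsilon(x_2,x_3)(\sigma a_1)$$
is a 3-cocycle on $E$.

**Theorem A** [GMN, Theorem 2.1]. *Let $\zeta\in Z^3(K,\mathbb C^\times)$ have inflations $\zeta_G$ and $\zeta_E$. Then $\mathcal M(G,\zeta_G)$ and $\mathcal M(E,\omega_\sigma\zeta_E)$ are braided equivalent.*

**Theorem B** [GMN, display (2), Theorems 4.6 and 4.7]. *Let $Q$ be an extra-special group of order $2^{2l+1}$ with centre $Z$, and let $\eta\in Z^3(Q,\mathbb C^\times)$. The following are equivalent.*

- (i) *$[\eta]$ is trivial on every cyclic subgroup of order 4.*
- (ii) *$[\eta]$ is inflated from $V=Q/Z$.*
- (iii) *$\mathcal M(Q,\eta)$ is braided equivalent to some $\mathcal M(\mathbb Z_2^{2l+1},\mu)$.*
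- (iv) *$\mathcal M(Q,\eta)$ is tensor equivalent to some $\mathcal M(\mathbb Z_2^{n},\mu)$, ignoring braidings.*

*If $Q\not\cong D_8$, they are also equivalent to*

- (v) *$[\eta]^2=1$.*

The headline result of [GMN] is the equivalence of (iii), (iv) and (v). The other assertions are implicit in their Section 4. Their enumeration of the doubles of groups of order 8 is a separate application, which we neither use nor reprove.

### Known proofs

In [GMN], Theorem A is deduced from two results of Schauenburg: the reconstruction of a coquasi-bialgebra from Hopf bimodules, and the invariance of the centre [S1, S2]. Theorem B uses the cohomology of extra-special groups [Qu, HK], together with the gauge invariance of the Frobenius–Schur exponent and a formula for it [NS].

Later work offers other routes. Naidu [Na], Naidu–Nikshych [NN] and Uribe [U] classified all braided equivalent pairs of twisted doubles, using module categories and their duals. Hu and Wan [HW] realized this duality by a partial Fourier transform. Johnson-Freyd and Treumann [JT, §3.3] computed $H^3(Q)$ from the Lyndon–Hochschild–Serre spectral sequence. They determine the kernel of the differential $f\mapsto \operatorname{Sq}^1(fq)$, where $q$ is the quadratic form of $Q$.

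### What is new

The contribution is the proof. The shortest complete proof I can assemble from the literature has three substantial inputs, and each is replaced by a short direct argument.

| Step | Known input | Replacement |
|---|---|---|
| Theorem A | Computation of a Morita dual, and Morita invariance of the centre | Both module categories are given by the same four relations (§3) |
| Recognizing inflated classes | Quillen's theorem, or the kernel of a Steenrod differential | A noncentral involution $x$ is conjugate to $xz$, where $Z=\langle z\rangle$ (§4) |
| Non-existence | Theory of Frobenius–Schur exponents | Every braiding on $\mathcal M(\mathbb Z_2^n,\mu)$ has $c_{M,M}^4=1$ for simple $M$ (§5) |

Several ideas are borrowed. The dictionary in §3 is a partial Fourier transform, as in [HW]. For trivial action on $A$, such a transform and a twist like our $J$ are stated in [GMN, Remark 2.2], where the verification is omitted as a "rather extensive computation". Section 3 contributes a short verification that works for every action. The filtration in §4 is also used in [U, JT]. The passage through a quaternion subgroup in §6 is from [GMN, Lemma 4.5].

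## 2. Definitions and facts used

For $\omega\in Z^3(\Gamma,\mathbb C^\times)$, put $u^v=v^{-1}uv$ and
$$
\theta_u(v,w)=\frac{\omega(u,v,w)\,\omega(v,w,u^{vw})}{\omega(v,u^v,w)},\qquad
\gamma_w(u,v)=\frac{\omega(u,v,w)\,\omega(w,u^w,v^w)}{\omega(u,w,v^w)}.
$$

The algebra $D^\omega(\Gamma)$ has a basis $e_u[v]$, with $u,v\in\Gamma$. A module is a $\Gamma$-graded space $M$, with projections $e_u$ onto its components $M_u$, and with operators $[v]$ such that $[1]=1$ and
$$
[v]M_{u^v}\subseteq M_u,\qquad [v][w]=\theta_u(v,w)[vw]\quad\text{as maps into }M_u. \tag{1}
$$
We call these the *degree rule* and the *product rule*. The braided tensor structure is as follows.

- Degrees multiply in $M\otimes N$, and $[w]$ acts by $\gamma_w(u,v)[w]\otimes[w]$ as a map into $M_u\otimes N_v$.
- The associator on $(M_u\otimes N_v)\otimes L_w$ is the scalar $\omega(u,v,w)^{-1}$.
- The braiding is $m\otimes n\mapsto[u]n\otimes m$ for $m\in M_u$.

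Beyond these definitions we use only the following standard facts.

**(F1)** Cohomologous cocycles give braided equivalent categories [DPR].

**(F2)** We have $H^2(\mathbb Z_n)=0$, $H^3(\mathbb Z_n)\cong\mathbb Z_n$ and $H^3(Q_8)\cong\mathbb Z_8$ [CE, XII.7]. By the Künneth formula, $H^3(\mathbb Z_2^n)$ is killed by 2 and $H^3(\mathbb Z_2^2)$ has order 8.

**(F3)** For $Z$ normal in $S$, the Lyndon–Hochschild–Serre spectral sequence $H^i(S/Z,H^j(Z))\Rightarrow H^{i+j}(S)$ is natural, and its edge maps are inflation and restriction [W, §6.8].

## 3. Proof of Theorem A

Replacing $\epsilon(x,y)$ by $\epsilon(x,y)\circ\sigma$ changes $G$ by an isomorphism over $K$, namely $\chi s(x)\mapsto(\chi\circ\sigma)s(x)$. So we may assume $\sigma=1$.

In this section $g,h,k,x,y$ lie in $K$, the letters $a,b$ denote elements of $A$, and $\chi,\psi,\varphi,\nu$ lie in $\hat A$. Put
$$\kappa_{g,x}=\epsilon(x,g^x)\,\epsilon(g,x)^{-1},\qquad\text{so that}\qquad s(x)s(g^x)s(x)^{-1}=\kappa_{g,x}\,s(g).$$

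Let $\bar\theta,\bar\gamma$ be the cochains attached to $\zeta$. Those attached to $\zeta_G$ are their inflations. Those attached to $\omega_1\zeta_E$ are, by direct substitution,
$$
\begin{aligned}
\theta_{ga}(xb,yb')&=\bar\theta_g(x,y)\;\epsilon(x,y)(a)\;\kappa_{g^x,y}(b),\\
\gamma_{xb}(ga,ha')&=\bar\gamma_x(g,h)\;\kappa_{h,x}(a)^{-1}\;\epsilon(g^x,h^x)(b).
\end{aligned}\tag{2}
$$

### Step 1. The two categories have the same objects and morphisms

Consider a $K$-graded space $M=\bigoplus M^g$ carrying

- degree-preserving representations $U$ of $\hat A$ and $P$ of $A$, and
- operators $T_x$ with $T_1=1$ and $T_xM^{g^x}\subseteq M^g$.

We require that, as maps into $M^g$,
$$
\begin{aligned}
P_bU_\nu&=\nu(b)\,\nu(b^g)^{-1}\,U_\nu P_b, &&\text{(R1)}\\
T_xU_\nu&=U_{{}^x\nu}T_x, &&\text{(R2)}\\
P_bT_x&=\kappa_{g,x}(b)\,T_xP_{b^x}, &&\text{(R3)}\\
T_xT_y&=\bar\theta_g(x,y)\,U_{\epsilon(x,y)}T_{xy}. &&\text{(R4)}
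\end{aligned}
$$
We claim that such a structure is the same thing as an object of either category.

*The $G$ side.* Giving $P$ amounts to refining the $K$-grading to a $G$-grading, with $P_b=\chi(b)$ in degree $\chi s(g)$. The other operators correspond by $[\nu s(x)]=U_\nu T_x$. The identities
$$
\nu\cdot\chi s(g)\cdot\nu^{-1}=\chi\,\nu\,({}^g\nu)^{-1}s(g),\qquad
s(x)\cdot\chi s(g^x)\cdot s(x)^{-1}={}^x\chi\;\kappa_{g,x}\,s(g) \tag{3}
$$
show that the degree rule is equivalent to (R1) and (R3).

The product rule gives the factorization $[\nu s(x)]=[\nu][s(x)]$, the fact that $U$ is a representation, and (R2) and (R4). Conversely, these relations give
$$U_\nu T_x\,U_{\nu'}T_y=\bar\theta_g(x,y)\,U_{\nu\,{}^x\nu'\,\epsilon(x,y)}T_{xy},$$
which is the product rule.

*The $E$ side.* Giving $U$ amounts to refining the $K$-grading to an $E$-grading, with $U_\nu=\nu(a)$ in degree $ga$. The other operators correspond by $[xb]=T_xP_b$. The identities
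$$b\cdot ga\cdot b^{-1}=g\,a\,b^gb^{-1},\qquad x\cdot g^xa^x\cdot x^{-1}=ga$$
show that the degree rule is equivalent to (R1) and (R2).

By (2), the product rule gives the factorization $[xb]=[x][b]$, the fact that $P$ is a representation, and (R3) and (R4). Conversely, these relations give, as maps into degree $ga$,
$$T_xP_b\,T_yP_{b'}=\kappa_{g^x,y}(b)\,\bar\theta_g(x,y)\,\epsilon(x,y)(a)\;T_{xy}P_{b^yb'},$$
which is the product rule by (2).

This proves the claim. On both sides the morphisms are the $K$-graded maps commuting with $U$, $P$ and $T$. So we have one category with two braided tensor structures, $\otimes_G$ and $\otimes_E$, and they have the same unit.

### Step 2. The tensor products are isomorphic

Degrees multiply by $\chi s(g)\cdot\psi s(h)=\chi\,{}^g\psi\,\epsilon(g,h)s(gh)$ and $ga\cdot ha'=gh\,a^ha'$. Together with (2), this gives the following actions, as maps into $M^g\otimes N^h$.

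| | on $M\otimes_GN$ | on $M\otimes_EN$ |
|---|---|---|
| $U_\nu$ | $U_\nu\otimes U_\nu$ | $U_{{}^h\nu}\otimes U_\nu$ |
| $P_b$ | $\epsilon(g,h)(b)\,P_b\otimes P_{b^g}$ | $\epsilon(g,h)(b)\,P_b\otimes P_b$ |
| $T_x$ | $\bar\gamma_x(g,h)\,T_x\otimes T_x$ | $\bar\gamma_x(g,h)\,U_{\kappa_{h,x}}^{-1}T_x\otimes T_x$ |

Define a natural linear isomorphism $J:M\otimes_GN\to M\otimes_EN$ by
$$J(m\otimes n)=U_\psi^{-1}m\otimes n\qquad\text{for $n$ of $G$-degree }\psi s(h).$$
It preserves the $K$-grading, and it is the identity if either factor is the unit.

For $m\in M^g$ and $n$ as above, (3) and (R1) give
$$
\begin{aligned}
J(U_\nu m\otimes U_\nu n)&=U_{{}^h\nu}U_\psi^{-1}m\otimes U_\nu n,\\
J(P_bm\otimes P_{b^g}n)&=\psi(b^g)\,U_\psi^{-1}P_bm\otimes n=P_bU_\psi^{-1}m\otimes P_bn.
\end{aligned}
$$
For $n$ of $G$-degree $\psi s(h^x)$, (3) and (R2) give
$$J(T_xm\otimes T_xn)=U_{\kappa_{h,x}}^{-1}T_xU_\psi^{-1}m\otimes T_xn.$$
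By the table, these three lines say that $J$ is a morphism.

### Step 3. $J$ respects the associators and braidings

Let $m\in M^g$, and let $n\in N$ and $n'\in L$ have $G$-degrees $\psi s(h)$ and $\varphi s(k)$. The maps $J\circ(J\otimes1)$ and $(1\otimes J)\circ J$ act respectively by
$$
\begin{aligned}
(m\otimes n)\otimes n'&\mapsto (U^{-1}_{\psi\,{}^h\varphi}\,m\otimes U_\varphi^{-1}n)\otimes n',\\
m\otimes(n\otimes n')&\mapsto U^{-1}_{\psi\,{}^h\varphi\,\epsilon(h,k)}\,m\otimes(U_\varphi^{-1}n\otimes n').
\end{aligned}
$$
The $G$-associator is $\zeta(g,h,k)^{-1}$, and the $E$-associator is $\zeta(g,h,k)^{-1}\,U_{\epsilon(h,k)}^{-1}\otimes1\otimes1$. So $J$ carries one to the other.

If $m$ has $G$-degree $\chi s(g)$, then
$$Jc^G(m\otimes n)=J(U_\chi T_gn\otimes m)=T_gn\otimes m.$$
If $m$ has $E$-degree $ga$ and $n$ has $G$-degree $\psi s(h)$, then
$$c^EJ(m\otimes n)=\psi(a)^{-1}\,T_gP_an\otimes m=T_gn\otimes m.$$
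Both kinds of tensors span $M^g\otimes N$, so $Jc^G=c^EJ$. Thus $J$ makes the identity functor a braided equivalence. ∎

## 4. Recognizing inflated classes

From now on $Q$ is extra-special with centre $Z=\langle z\rangle$. So $|Z|=2$, the group $V=Q/Z$ is elementary abelian, and all squares and commutators in $Q$ lie in $Z$.

**Lemma 1.** *A class $\alpha\in H^3(Q)$ that is trivial on every cyclic subgroup of order 4 is inflated from $V$.*

*Proof.* For $Z\le S\le Q$, consider the spectral sequence (F3) and its filtration $H^3(S)\supseteq F^1\supseteq F^2\supseteq F^3$. Here $F^1$ is the kernel of restriction to $Z$, and $F^3$ is the image of inflation.

The row $j=2$ vanishes because $H^2(Z)=0$. Hence $F^1=F^2$, and no nonzero differential enters position $(2,1)$. So $F^1/F^3$ embeds in $H^2(S/Z,\hat Z)$. We obtain an exact sequence, compatible with restriction in $S$:
$$H^3(S/Z)\xrightarrow{\ \inf\ }\ker\big(H^3(S)\to H^3(Z)\big)\xrightarrow{\ p\ }H^2(S/Z,\hat Z).$$

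Since $Q$ is nonabelian, it has an element of order 4, whose square is $z$. So $\alpha|_Z$ is trivial, and it remains to show that $p(\alpha)=0$.

The class $p(\alpha)$ describes a central extension of $V$ by $\hat Z\cong\mathbb Z_2$. If this extension splits over every subgroup of order 2, then it has exponent 2, so it is elementary abelian and splits. It therefore suffices to show that $\alpha|_S$ is inflated from $S/Z$ whenever $S=\langle x,z\rangle$ with $x\notin Z$.

If $x$ has order 4, then $S$ is cyclic and $\alpha|_S$ is trivial by hypothesis.

If $x$ has order 2, then $S\cong\mathbb Z_2^2$. A class in $H^3(S)$ is determined by its restrictions to the three subgroups of order 2. Indeed, for distinct nonzero linear forms $\lambda,\lambda':S\to\mathbb F_2$, the cocycle $(-1)^{\lambda(u)\lambda'(v)\lambda'(w)}$ is nontrivial on exactly the one subgroup where neither form vanishes. So restriction $H^3(S)\to\mathbb Z_2^3$ is onto, and hence bijective by (F2).

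The two classes inflated from $S/Z$ are thus exactly those that are trivial on $\langle z\rangle$ and agree on $\langle x\rangle$ and $\langle xz\rangle$. Now $x$ is not central, so **$x$ is conjugate to $xz$ in $Q$**. Inner automorphisms act trivially on $H^3(Q)$, so $\alpha$ agrees on $\langle x\rangle$ and $\langle xz\rangle$. Hence $\alpha|_S$ is inflated. ∎

## 5. Braidings in the elementary abelian case

**Lemma 2.** *Let $E$ be an elementary abelian 2-group, and let $c$ be any braiding on the tensor category $\mathcal M(E,\mu)$. Then $c_{M,M}^4=1$ for every simple object $M$.*

*Proof.* By (F2), $\mu^2=\delta\beta$ for a normalized cochain $\beta$. By (F1) we may divide $\mu$ by the coboundary of a normalized square root of $\beta$. Then $\mu$, $\theta$ and $\gamma$ take values in $\{\pm1\}$. Since $E$ is abelian, the operators $[x]$ preserve degrees, so $M=M_h$ for some $h\in E$.

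Put $D=D^\mu(E)$. Define operators $X_{u,x}\in\operatorname{End}_{\mathbb C}(M)$ by $c_{M,D}(m\otimes1)=\sum e_u[x]\otimes X_{u,x}m$. Naturality for the module maps $D\to N$, $d\mapsto dn$, gives
$$c_{M,N}(m\otimes n)=\sum_{u,x}e_u[x]n\otimes X_{u,x}m\qquad\text{for every }N.$$

For $\chi\in\hat E$, let $L_\chi$ be the one-dimensional module of degree $1\in E$ with $[x]=\chi(x)$. Associators involving $L_\chi$ are trivial. Both $N\otimes L_\chi$ and $L_\chi\otimes N$ are just $N$ with each $[x]$ multiplied by $\chi(x)$. So $c_{M,L_\chi}$ is a scalar $t_\chi$, by Schur's lemma.

The hexagon axiom gives $c_{M,D\otimes L_\chi}=t_\chi\,c_{M,D}$, that is,
$$\chi(x)X_{u,x}=t_\chi X_{u,x}\qquad\text{for all }u,x,\chi.$$
Characters separate the elements of $E$, so only one value $x=k$ occurs in the sum. Writing $X_u=X_{u,k}$, we have
$$c_{M,N}(m\otimes n)=[k]n\otimes X_um\qquad(n\in N_u).$$
Taking $N$ to be the unit gives $X_1=1$. Put $X=X_h$. The following hold on $M$.

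- $[k]^2=\pm1$, by (1).
- $X^2=\pm1$. Indeed, $M\otimes M$ has degree $h^2=1$, so the hexagon for $c_{M,M\otimes M}$ reads $[k]n\otimes[k]n'\otimes m=\pm[k]n\otimes[k]n'\otimes X^2m$.
- $X$ commutes with $[k]$, because the module map $c_{M,M}$ commutes with $[k]\otimes[k]$.

So $Y=[k]X$ satisfies $Y^2=\pm1$, and $c_{M,M}^2=Y\otimes Y$. Hence $c_{M,M}^4=Y^2\otimes Y^2=1$. ∎

## 6. Proof of Theorem B

**(i) ⇒ (ii).** This is Lemma 1.

**(ii) ⇒ (iii).** By (F1) we may assume that $\eta$ itself is an inflated cocycle. Apply Theorem A with $K=V$, $A=\hat Z$ and $G=Q$. The action is trivial, so $E=V\times A\cong\mathbb Z_2^{2l+1}$.

**(iii) ⇒ (iv).** This is immediate.

**(iv) ⇒ (i).** Transport the braiding $c$ of $\mathcal M(Q,\eta)$ along the tensor equivalence. Lemma 2 then shows that $c_{M,M}^4=1$ for every simple $M$ in $\mathcal M(Q,\eta)$.

Let $g\in Q$ have order 4. Some composition factor $M$ of the regular module has $M_g\neq0$. Choose an eigenvector $m\in M_g$ of $[g]$, with eigenvalue $t$. Then $c(m\otimes m)=t\,m\otimes m$, so $t^4=1$. Since $\theta_g(g,g^j)=\eta(g,g^j,g)$, the product rule gives
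$$1=t^4=\prod_{j=0}^{3}\eta(g,g^j,g).$$

This product is the usual complete invariant of a class in $H^3(\langle g\rangle)\cong\mathbb Z_4$. It telescopes to 1 on coboundaries, and it equals $i=\sqrt{-1}$ on the cocycle
$$(g^{r},g^{r'},g^{r''})\mapsto i^{\,r\lfloor(r'+r'')/4\rfloor}\qquad(0\le r,r',r''\le3).$$
So $[\eta]$ is trivial on $\langle g\rangle$.

**(ii) ⇒ (v).** The group $H^3(V)$ is killed by 2.

**(v) ⇒ (i), for $Q\not\cong D_8$.** Let $g$ have order 4. Like every noncentral element, it has a centralizer $C$ of index 2.

Suppose that every element outside $C$ is an involution, and fix one such element $h$. Then $h$ inverts each element of $C$, so $C$ is abelian. The subgroup $C\cap C_Q(h)$ is therefore central, and it has index at most 4. This forces $|Q|=8$ and $Q=\langle g,h\rangle\cong D_8$, which is excluded.

So some $h\notin C$ has order 4. Then $g^2=h^2=ghg^{-1}h^{-1}=z$, and $\langle g,h\rangle\cong Q_8$. The restriction of $[\eta]$ to this subgroup has order at most 2 in $H^3(Q_8)\cong\mathbb Z_8$, so it is a fourth power. Its further restriction to $H^3(\langle g\rangle)\cong\mathbb Z_4$ is therefore trivial. ∎
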